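\documentclass[preprint,prb,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Resistivity of a random magnetic domain pattern\\ to all orders in the field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The resistivity of a two-dimensional electron gas in a strong random magnetic field is derived from the relaxation-time Boltzmann equation, without expanding in the field. The field takes values $B_\pm$ in random domains larger than the cyclotron radius, and may have any profile in the domain walls. For independent domains we find the whole tensor as $\tau\to\infty$. At the percolation threshold the gas is a metal, although almost every orbit is bounded: $\sigma_{xx}$ is a universal constant times the absolute flux of snake states, which is bounded below by the bulk fields alone. Elsewhere $\sigma_{xx}\to0$, and the Hall resistivity measures the field of the percolating domain. Correlated domains cannot localize the electrons if the two kinds are statistically equivalent.
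\end{abstract}
\maketitle

\section{Introduction}
Random magnetic fields occur in a two-dimensional electron gas (2DEG) beneath a superconductor or a ferromagnet, and in the composite fermion theory of $\nu=1/2$.\cite{hlr} Hedeg\aa rd and Smith\cite{hs} placed such a field in the driving term of the Boltzmann equation, and found the resistivity from a self-energy truncated at second order. Particle-conserving collisions were included later.\cite{memory} A strong field requires other methods, since the current is then carried by snake states along the lines where the field changes sign.\cite{snake} The most complete theory of that regime is due to Evers, Mirlin, Polyakov and W\"olfle.\cite{empw} It combines order-of-magnitude percolation estimates with simulations. It is also known, from scaling and simulations, that a point moving steadily along critical percolation hulls diffuses.\cite{hull,gz} We know of no controlled calculation of the conductivity for the true orbits in a strong random field.

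Here we give one for a class of domain patterns. For instance, with sharp walls between equally probable fields $\pm B$ we shall prove that
\begin{equation}
\lim_{\tau\to\infty}\rho_{xx}=\frac{B}{2c_*ne},\label{head}
\end{equation}
where $c_*$ is a constant of the percolation scaling limit. No adiabatic invariant, randomization or ergodicity of the orbits is assumed. The external input consists of published theorems on percolation, stated in appendix \ref{appperc}.

Sections \ref{prelim} and \ref{bolt} define the field and express the conductivity through the orbits. In section \ref{orbits} we find the current along a wall, and in section \ref{insul} a necessary condition for an insulator. The resistivity tensor is obtained in section \ref{res} and compared with earlier theories in section \ref{appl}. Section \ref{conc} concludes.

\section{Preliminaries}\label{prelim}
Give each site $\mathbf r_i$ of a triangular lattice of spacing $a$ a random colour $\xi_i=\pm$. In each triangle with both colours, draw the $60^\circ$ arc of radius $a/2$ centred on the minority vertex. The arcs join into disjoint curves with continuous tangent, which we call \emph{walls}. They are the percolation interfaces with their corners rounded. We orient them with the $+$ domain on the right.

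The \emph{collar} of a wall is the set of points less than $a/3$ from it. It consists of annular sectors with radii $a/6$ and $5a/6$. Since $5/6<\sqrt3/2$, each sector lies in its own triangle. Hence different collars are disjoint, and each point of a collar lies on exactly one normal of length below $a/3$.

We take $B(\mathbf r)=B_\pm$ in the $\pm$ domains, except in \emph{strips} of half-width $w$ around the walls. The values $B_\pm$ are distinct and nonzero. Two kinds of wall are allowed:
\begin{itemize}
\item A \emph{sharp} wall has $w=0$.
\item Otherwise $B$ is Lipschitz continuous. Within the strips it is any function of position and of the colours within a fixed distance, covariant under lattice translations and $60^\circ$ rotations.
\end{itemize}
Let $\omega=eB/m$, and let $r_c$ be the larger of the cyclotron radii $v_F/|\omega_\pm|$. Our strong-field condition is
\begin{equation}
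w+2r_c<a/3.\label{strong}
\end{equation}

The class contains impurity fields of the form used in ref.\ \onlinecite{hs},
\begin{equation}
B(\mathbf r)=B_-+\sum_{i:\,\xi_i=+}b(\mathbf r-\mathbf r_i).
\end{equation}
Here $b$ is $B_+-B_-$ times the indicator function of the hexagonal cell, smoothed over a distance $d$, and one may take $w=0.08a+d$.

The law of the colours is translation invariant and ergodic. In section \ref{res} they are independent, with $\xi_i=+$ having probability $p$.

\section{The Boltzmann Equation}\label{bolt}
At zero temperature the linearized equation of ref.\ \onlinecite{hs} and its current density are
\begin{equation}
\Big\{v_F\hat{\mathbf n}\cdot\nabla+\omega(\mathbf r)\partial_\phi+\frac1\tau\Big\}g=-\frac em\,\mathbf E\cdot\hat{\mathbf n},\qquad
\mathbf j=-\frac{ne}{\pi}\int_0^{2\pi}d\phi\,\hat{\mathbf n}\,g,
\end{equation}
with $\hat{\mathbf n}=(\cos\phi,\sin\phi)$. We set $a=v_F=1$ and measure conductivities in units of $ne^2a/mv_F$. The Hall conductivities of the two uniform fields, $\sigma_\pm=ne/B_\pm$, then become $1/\omega_\pm$.

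The characteristics are the orbits $\dot\zeta=e^{i\phi}$, $\dot\phi=\omega$, where $\zeta=x+iy$. They preserve the measure $d\mu=d^2r\,d\phi/2\pi$. (For sharp walls we discard the null set of orbits with a tangential encounter.) Let $\langle\cdot\rangle$ denote the average over colours, direction and position in a unit cell. Integrating along the orbits gives
\begin{equation}
\sigma_{xx}+i\sigma_H=\int_0^\infty dt\,e^{-t/\tau}\langle\dot\zeta(t)\dot\zeta(0)^*\rangle
=\int\frac{S(d\Omega)}{1/\tau-i\Omega},\label{kubo}
\end{equation}
where $S\ge0$ is the spectral measure of the stationary process $\dot\zeta$. Here $\sigma_{xx}$ stands for half the trace, and $\sigma_H=(\sigma_{yx}-\sigma_{xy})/2$. For independent colours, rotation symmetry leaves no other components.

Write $\delta\zeta(t)=\zeta(t)-\zeta(0)$. The mean square displacement is
\begin{equation}
\Delta(t)=\langle|\delta\zeta(t)|^2\rangle=\int\frac{2(1-\cos\Omega t)}{\Omega^2}S(d\Omega),\label{msd}
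\end{equation}
and therefore
\begin{equation}
\sigma_{xx}=\frac1{2\tau^2}\int_0^\infty e^{-t/\tau}\Delta\,dt,\qquad
\int_0^\infty\sigma_{xx}\frac{d\tau}{\tau}=\frac\pi2\int\frac{S(d\Omega)}{|\Omega|}=\frac12\int_0^\infty\frac{\Delta\,dt}{t^2}.\label{sum}
\end{equation}
Both $S$ and $\Delta$ are additive over disjoint families of orbits. We use translation invariance freely to turn averages into sums over walls per unit area. Constants $c,C$ may change from line to line.

\section{Orbits and currents along a wall}\label{orbits}
An orbit that never meets a strip is a \emph{free} circle. An orbit that leaves a strip follows a circle touching that strip. By Eq.\ (\ref{strong}) it stays in the collar, and it returns within one period. Every other orbit is thus \emph{bound} to a single wall $\gamma$ for all time.

We parametrize $\gamma(s)$ so that each arc has unit length in $s$, and extend $s$ to the collar along the normals. A bound orbit then has a continuous coordinate $s(t)$, which keeps increasing or decreasing on successive turns around a closed wall. From the inner radius of the sectors, $|\dot s|\le18/\pi<6$.

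The bound motion may be chaotic, but its current is fixed by the cancellation familiar from the Bohr--van Leeuwen theorem. The free circles carry the current $(\partial_yM_0,-\partial_xM_0)$, where
\begin{equation}
M_0(\mathbf r)=\sum_\pm\frac{\omega_\pm}{2\pi}\times(\text{area of the centres of free $\pm$ circles enclosing }\mathbf r).
\end{equation}
This function is bounded. Outside the collars all circles enclosing $\mathbf r$ are free, so $M_0=\sigma_\pm/2$ there. The total current of $\mu$ vanishes at each point. Hence the bound orbits cross every normal section of a collar with the same net flux,
\begin{equation}
\Phi=\tfrac12(\sigma_+-\sigma_-).\label{flux}
\end{equation}
Equivalently, $\int\dot s\,d\mu=\Phi$ when the integral runs over the bound states in a unit interval of $s$. The wall profile has dropped out.

For a closed wall, write the current of its bound orbits as $(\partial_yM_\gamma,-\partial_xM_\gamma)$, with $M_\gamma=0$ at infinity. By the same cancellation $M_\gamma+M_0=\sigma_{\rm out}/2$ in the collar, where ``out'' is the colour just outside $\gamma$. Beyond the collar, $M_\gamma=(\sigma_{\rm out}-\sigma_{\rm in})/2$ in the interior and $M_\gamma=0$ in the exterior.

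On these orbits $\zeta$ is itself bounded and stationary. If $S_\gamma$ is the spectral measure of $\dot\zeta$ on them, that of $\zeta$ is $S_\gamma/\Omega^2$ away from $\Omega=0$. It follows that
\begin{equation}
\int\frac{S_\gamma(d\Omega)}{\Omega}=\int{\rm Im}(\zeta^*\dot\zeta)\,d\mu=2\int M_\gamma\,d^2r.\label{moment}
\end{equation}
The same identity holds for the free circles.

Now let $\mathcal F$ be a translation-covariant family of closed walls which contains all walls lying inside its members. Suppose that the mean number of members surrounding a point is finite. Let $S_{\mathcal F}$ be the contribution of the free orbits and of those bound to $\mathcal F$. Whenever the left side converges absolutely, Eq.\ (\ref{moment}) gives
\begin{equation}
\int\frac{S_{\mathcal F}(d\Omega)}{\Omega}=\Big\langle2M_0+2\sum_{\gamma\in\mathcal F}M_\gamma\Big\rangle.\label{nest}
\end{equation}
In the collars of walls not in $\mathcal F$ the expression in brackets is just $2M_0$. Everywhere else it telescopes to $\sigma_\xi$, where $\xi$ is the colour just outside the outermost member surrounding the point. If there is no such member, $\xi$ is the colour at the point.

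Finally, consider a sharp wall with $\omega_+>0>\omega_-$. The wall meets the disc of a cyclotron circle in a single arc. Indeed, its curvature is $2$ and the radius of the disc is below $1/6$, so the squared distance to the centre is strictly convex along the wall inside the disc. Each arc of intersection therefore contains a foot of a normal from the centre, and there is only one such foot. Both a counterclockwise path on the right and a clockwise path on the left lead from the beginning of this arc to its end. Thus $s$ \emph{increases from each wall crossing to the next}. It decreases if the signs of the fields are reversed.

\section{Condition for an insulator}\label{insul}
Let the colours have any ergodic law, and suppose that
\begin{equation}
\int_1^\infty\sigma_{xx}(\tau)\,\frac{d\tau}{\tau}<\infty.\label{dini}
\end{equation}
Since $\sigma_{xx}\le\tau$, all the integrals in the second part of Eq.\ (\ref{sum}) are then finite.

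First, there is no infinite wall. If there were, Eq.\ (\ref{flux}) would give $\dot s$ a nonzero average on the orbits bound to infinite walls. By Birkhoff's theorem, $s(t)/t\to V\ne0$ on a set of positive measure. For large $T$ such an orbit traverses at least $|V|T/2$ different sectors by time $T$, each in a time of at least $1/6$. At most half of them meet a disc of radius $c\sqrt{|V|T}$ around its starting point. Hence $\int_0^T|\delta\zeta|^2dt\ge cV^2T^2$ for all large $T$. This forces $\int^\infty|\delta\zeta|^2dt/t^2=\infty$, contrary to Eq.\ (\ref{sum}).

Second, the mean number $\mathcal N$ of walls surrounding a point is finite. For a wall of length $\ell$ enclosing an area $A$, Eq.\ (\ref{moment}) gives $\int S_\gamma/|\Omega|\ge2|\Phi|A-C\ell$. The length of wall per unit area is bounded, so summing yields
\begin{equation}
2|\Phi|\,\mathcal N\le\int\frac{S(d\Omega)}{|\Omega|}+C.
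\end{equation}

We may therefore define a colour at infinity, $\xi_\infty$, as the colour at a point multiplied by $-1$ for each wall surrounding it. It does not depend on the point, and by ergodicity it is deterministic. Apply dominated convergence to Eq.\ (\ref{kubo}), and use Eq.\ (\ref{nest}) with $\mathcal F$ the family of all walls. We obtain
\begin{equation}
\sigma_{xx}\to0,\qquad\sigma_H\to\sigma_{\xi_\infty}\qquad(\tau\to\infty).\label{plateau}
\end{equation}

A law that is invariant under exchange of the colours cannot have a deterministic $\xi_\infty$. \emph{For every such ergodic law the integral (\ref{dini}) diverges, whatever the correlations and the wall profile.} In particular $\sigma_{xx}$ cannot decay as a power of $\tau$. The reasoning is a classical counterpart of the argument that extended states separate quantum Hall plateaus.\cite{halperin}

\section{Calculation of the resistivity}\label{res}
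From now on the colours are independent. For $p\ne1/2$ the majority colour percolates, and the wall diameters have exponential tails.\cite{nolin} Then $\Delta$ is bounded, $\sigma_{xx}=O(1/\tau)$, and Eq.\ (\ref{plateau}) holds with the majority colour.

At $p=1/2$ all walls are closed, but they occur in all sizes. Fix an oriented bond $\beta$; there are $n_\beta=4\sqrt3$ oriented bonds per unit area. Consider the event that a wall crosses $\beta$ in the positive sense, and put $s=0$ at the crossing. Let $A_R$ be the event that this wall also leaves the disc $D_R$ of radius $R$ about $\beta$. Its probability is of order $R^{-1/4}$.

For a time $t$ we put $R=t^{4/7}$ and rescale the wall,
\begin{equation}
\hat\gamma(u)=[\gamma(ut)-\gamma(0)]/R.
\end{equation}
Let $\Pi_R$ be the law of $\hat\gamma$ on the crossing event, multiplied by $n_\beta R^2/t$. In appendix \ref{appperc} we show that, on loops of diameter above any $\varepsilon>0$, it converges to
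\begin{equation}
\Pi=\mathbb E\sum_{\gamma}\oint du\;\mathbf 1\{\gamma(u)\in[0,1]^2\}\;\delta_{\gamma(u+\cdot)-\gamma(u)}.
\end{equation}
The sum is over the loops of the whole-plane ensemble CLE$_6$, parametrized by their $7/4$-dimensional Minkowski content and continued periodically. This ensemble is invariant when lengths are multiplied by $b$ and durations by $b^{7/4}$. Therefore
\begin{equation}
\int|\hat\gamma(u)|^2\,d\Pi=4c_*|u|,\label{cstar}
\end{equation}
which defines $c_*$. The value does not depend on the unit of Minkowski content, and it is positive because the loops are not constant.

Split the orbits into those bound to walls of diameter above $L$, marked $>$, and all the others, marked $<$. Summing $P(A_R)$ over dyadic scales gives the first of the following bounds, and Eq.\ (\ref{tail}) gives the second:
\begin{equation}
\Delta_<(t'),\ \int\frac{S_<(d\Omega)}{\Omega^2}\le CL^{7/4},\qquad
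\Delta_>(t')\le Ct'^{\,8/7}L^{-1/4}.\label{bounds}
\end{equation}
Here $L\ge2$, and the second bound holds for $1\le t'\le(L/2)^{7/4}$. The same estimates applied to the wall itself show that $c_*<\infty$.

Conditioning on $A_R$ and letting $R\to\infty$ gives a law $P_\infty$ with an infinite wall through $\beta$. Let $Q$ be $P_\infty$ combined with $\mu$ on the bound states with $|s|\le1/2$. In appendix \ref{appdrift} we prove that the drift velocity $V=\lim s(t)/t$ exists $Q$-almost everywhere, and that $\int V\,dQ=\Phi$. We also prove that $V$ is maintained along macroscopic walls and is independent of their shape. Precisely, for $L=\varepsilon R$ and $u,u'>0$,
\begin{equation}
\lim_{t\to\infty}\frac1t\langle\delta\zeta(ut)\,\delta\zeta(u't)^*\rangle_>
=\int dQ\int_{{\rm diam}>\varepsilon}\hat\gamma(uV)\,\hat\gamma(u'V)^*\,d\Pi.\label{key}
\end{equation}

Take $u=u'=1$. The small walls contribute at most $C\varepsilon^{7/4}$ to $\Delta(t)/t$. Letting $\varepsilon\to0$ and using Eq.\ (\ref{cstar}), we get
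\begin{equation}
\lim_{t\to\infty}\frac{\Delta(t)}t=2c_*\sigma_w,\qquad\sigma_w\equiv2\int|V|\,dQ.\label{diff}
\end{equation}
By Eq.\ (\ref{sum}), $\sigma_{xx}\to c_*\sigma_w$. The absolute flux $\int|V|\,dQ$ is at least $|\Phi|$, with equality if $V$ has one sign. It is at most $\int|\dot s|\,dQ\le(4/\pi)(w+2r_c)$, because the bound orbits fill a band of half-width at most $w+2r_c$.

For the Hall conductivity we take $t=\tau$, again with $L=\varepsilon R$. Since
\begin{equation}
\Big|\frac1\Omega-\frac{\Omega}{\tau^{-2}+\Omega^2}\Big|\le\frac1{2\tau\Omega^2},
\end{equation}
the orbits marked $<$ contribute $\int S_</\Omega+O(\varepsilon^{7/4})$. This integral is given by Eq.\ (\ref{nest}), with $\mathcal F$ the walls of diameter at most $L$. The collars of the other walls cover a fraction $O(L^{-1/4})$ of the plane. Elsewhere $\xi=\pm$ with equal probability, since exchanging the colours leaves the walls in place. Thus $\int S_</\Omega\to(\sigma_++\sigma_-)/2$.

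The large walls contribute $\int x(1+x^2)^{-1}\tilde S(dx)$, where $\tilde S(dx)=\tau S_>(dx/\tau)$. Equation (\ref{msd}) gives $S_>([-\Omega,\Omega])\le C\Omega^2\Delta_>(1/\Omega)$, and the total mass of $S_>$ is $O(L^{-1/4})$. With Eq.\ (\ref{bounds}) we find, uniformly in $\tau$,
\begin{equation}
\tilde S([-X,X])\le C_\varepsilon X^{6/7}\qquad\text{for }X\ge(2/\varepsilon)^{7/4}.\label{tight}
\end{equation}
The expression under the limit in Eq.\ (\ref{key}) equals
\begin{equation}
\int\frac{(e^{ixu}-1)(e^{-ixu'}-1)}{x^2}\,\tilde S(dx).
\end{equation}
Its limit is real, because a reflection combined with exchange of the colours shows that $\Pi$ is invariant under complex conjugation. Differentiating in $u$ and $u'$ in the sense of distributions, we see that every limit point of $\tilde S$ has a real Fourier transform, and so is even. The bound (\ref{tight}) makes $x/(1+x^2)$ uniformly integrable. The large walls therefore contribute nothing in the limit, and we may let $\varepsilon\to0$.

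We restore the units and collect the results. \emph{For independent colours and any field obeying Eq.\ (\ref{strong}),}
\begin{equation}
\lim_{\tau\to\infty}(\sigma_{xx},\sigma_H)=
\begin{cases}
(0,\ ne/B_-), & p<1/2,\\[2pt]
\big(c_*\sigma_w,\ \frac{ne}{2}(1/B_++1/B_-)\big), & p=1/2,\\[2pt]
(0,\ ne/B_+), & p>1/2,
\end{cases}\label{main}
\end{equation}
\emph{where}
\begin{equation}
ne\Big|\frac1{B_+}-\frac1{B_-}\Big|\le\sigma_w\le\frac8\pi\,\frac{ne^2}{mv_F}\,(w+2r_c).\label{sw}
\end{equation}
\emph{The lower bound is attained for sharp walls with $B_+B_-<0$.} The last statement follows from the monotonic motion found in section \ref{orbits}. The resistivity tensor is
\begin{equation}
\boldsymbol\rho=\frac1{\sigma_{xx}^2+\sigma_H^2}\begin{pmatrix}\sigma_{xx}&\sigma_H\\-\sigma_H&\sigma_{xx}\end{pmatrix}.
\end{equation}

\section{Applications}\label{appl}
For $B_\pm=\pm B$, $p=1/2$ and sharp walls, Eq.\ (\ref{main}) reduces to Eq.\ (\ref{head}). The second-order formula of ref.\ \onlinecite{hs} gives instead $\rho_{xx}\to(B/ne)(l/r_c)$. Here $l\sim a$ is the radial integral of the normalized correlation function of the field, averaged over directions. The truncation thus overestimates the resistivity by the factor $2c_*l/r_c$, which grows without bound with $B$. The true resistivity is linear in $B$ and independent of the domain size. By Eq.\ (\ref{sw}), changing the wall profile can only lower it.

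Away from the threshold $\rho_{xx}$ vanishes as $\tau\to\infty$. The Hall resistivity tends to $B_\pm/ne$ according to which domain percolates, rather than to the value set by the mean field. For $B_\pm=\pm B$ it jumps from $-B/ne$ to $B/ne$ as the mean field passes through zero.

In terms of the signed filling factors $\nu_\pm=nh/eB_\pm$, sharp walls between opposite fields give $\sigma_{xx}=c_*|\nu_+-\nu_-|\,e^2/h$. The local two-phase theory of Dykhne and Ruzin\cite{dr} has the same form with coefficient $1/2$, and the same $\sigma_H$. We have no closed expression for $c_*$. It is the hull diffusion constant simulated by Gurarie and Zee,\cite{gz} whose data correspond to $c_*=0.436\pm0.006$; an earlier estimate was $0.45$.\cite{hull} This gives $\rho_{xx}\approx1.15\,B/ne$ in Eq.\ (\ref{head}). Gurarie and Zee suggested that the constant equals Cardy's conductance coefficient\cite{cardy} $\sqrt3/4$. We neither prove nor use that identification.

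Equation (\ref{diff}) concerns the collisionless motion. It shows that a Hamiltonian flow in a random field with finite-range dependence can have a finite, nonzero Green--Kubo conductivity, although almost every orbit is bounded. The formulas for finite $\tau$ use the collision term of ref.\ \onlinecite{hs}, and we do not claim that particle-conserving collisions give the same limit. The proof also needs the field to be constant away from the walls. It does not cover the Gaussian fields of ref.\ \onlinecite{empw}, whose zero lines approach each other at saddle points.

\section{Conclusion}\label{conc}
For strong random domain patterns we have replaced the second-order resistivity by a limit that is exact to all orders in the field. The bulk fields fix the net current along every wall, and this prevents localization for any ergodic pattern that is symmetric in the two colours. For independent domains the whole tensor follows. The details of the orbits enter only through the absolute flux $\sigma_w$, which is known exactly for sharp walls between opposite fields.

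\appendix
\section{Percolation estimates}\label{appperc}
We use the following known facts about critical site percolation on the triangular lattice, together with the Russo--Seymour--Welsh (RSW) estimates and the gluing of separated arms.\cite{nolin} An arm is a path of one colour crossing an annulus of radii $r<R$.

(F1) Two arms of opposite colours have probability between constant multiples of $(r/R)^{1/4}$.\cite{nolin,sw,dglz} Four alternating arms are less likely by a positive power of $r/R$. Three alternating arms in a half-plane have probability $O(r^2/R^2)$.

(F2) The rescaled interface loops converge to CLE$_6$ as unparametrized curves.\cite{cn} In a disc with two boundary arcs of opposite colours, the interface converges uniformly to SLE$_6$ when lengths are divided by $R$ and step numbers by $R^{7/4}$.\cite{hls,dglz} The duration of any arc of the limit is a fixed multiple of its Minkowski content.\cite{lr}

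(F3) Let a circuit made of one $+$ path and one $-$ path surround $D_\rho$. Condition the interface between its two junctions to cross $\beta$ positively. As $\rho\to\infty$, the law of the colours in any fixed disc converges, uniformly in the circuit, to $P_\infty=\lim_RP(\cdot\,|A_R)$. This is the two-arm coupling property.\cite{gps,iic}

\emph{Convergence of $\Pi_R$.} We first extend (F2) to parametrized loops. Along a subsequence, couple the scales so that the loops converge almost surely. Include in the coupling the parametrized interfaces for a countable dense family of discs and pairs of boundary points.

Let $J$ be an arc of a limit loop, lying inside one of these discs which the loop leaves. The lattice approximation of $J$ lies on a strand with both ends on the boundary of the disc. The two ends have distinct limit points. Otherwise, for every $\delta$, three arms would start from one of $O(1/\delta)$ boundary arcs of length $\delta$, an event of probability $O(\delta)$.

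Choose a pair of boundary points separating the two ends. Each side of the strand is then connected to the boundary arc of its own colour, so the strand is part of the corresponding interface. By (F2), the approximation of $J$ converges as a parametrized curve, with duration fixed by the Minkowski content of $J$. Finitely many such arcs cover the loop, and the limit does not depend on the subsequence.

Up to rotation, $\Pi_R$ is the expected sum of masses $R^{-7/4}$, one for each wall arc in a square of side $R$, placed at the wall as seen from that arc. By (F1), two bonds at distance $d<\varepsilon R$ both lie on walls of diameter above $\varepsilon R$ with probability $O((d\,\varepsilon R)^{-1/4})$. The number of such arcs in the square thus has second moment $O_\varepsilon(R^{7/2})$. Also, diameters above $KR$ have $\Pi_R$-mass $O(K^{-1/4})$. We may therefore take expectations, and $\Pi_R\to\Pi$ weakly on $\{{\rm diam}>\varepsilon\}$ for rotation-invariant test functions. These are the only ones we use. By scaling, $\Pi$ gives no mass to ${\rm diam}=\varepsilon$.

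\emph{Fast stretches of wall.} For $1\le\rho\le R$ and $K\ge1$ we claim that
\begin{equation}
P\Big(A_R,\ \max_{|s|\le7\rho^{7/4}}|\gamma(s)-\gamma(0)|>K\rho\Big)\le CR^{-1/4}e^{-cK}.\label{tail}
\end{equation}
If $\rho$ or $K$ is bounded, this follows from (F1). Otherwise tile the plane with squares of side $b\rho$. Call a square fast if some wall travels from it to a distance $b\rho$ within $7\rho^{7/4}$ arcs. By the convergence just proved, this has arbitrarily small probability for a large fixed $b$ and all large $\rho$. Fastness has a finite range of dependence, measured in squares.

The event in Eq.\ (\ref{tail}) requires a chain of neighbouring fast squares from radius $5b\rho$ to radius $(K-5b)\rho$. A Peierls count bounds its probability by $Ce^{-cK}$. The chain is independent of the two arms inside $D_\rho$, and of those between radii $K\rho$ and $R$ if $K\rho<R$. By (F1) these arms cost at most $CK^{1/4}R^{-1/4}$, which proves the claim.

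\emph{Comparison with the infinite wall.} Let $E$ be determined by the colours in $D_{R/2}$. For small $\delta>0$ and large $R$ we claim that
\begin{equation}
P(E|A_R)\le C\delta+C_\delta P_\infty(E).\label{contig}
\end{equation}
Reveal the colours in $D_{R/2}$, and follow the wall in both directions from $\beta$ until it leaves $D_R$, at $x_1$ and $x_2$. If $|x_1-x_2|<\delta R$, three alternating half-plane arms start near one of $O(1/\delta)$ boundary points. They can be taken outside $D_{R/2}$, so this has conditional probability $O(\delta)$.

In the opposite case, the revealed wall divides $D_R$ into a $+$ side and a $-$ side. Take a tube of width $\delta R/10$ along the circle of radius $\delta R/3$ about $x_1$. Enter $D_R$ through this tube on the $+$ side and stop at the revealed wall. By RSW, a $+$ path does so with probability at least $c_\delta$. The same holds for a $-$ path near $x_2$, which uses different sites.

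These paths can be continued in disjoint corridors and glued to two separated arms from radius $2R$ to radius $R'$. Thus $A_{R'}$ has conditional probability at least $c_\delta(R/R')^{1/4}$. It follows that $P(E|A_{R'})\ge c_\delta[P(E|A_R)-C\delta]$, and $R'\to\infty$ gives Eq.\ (\ref{contig}).

\section{Drift velocity on a long wall}\label{appdrift}
Fix $\varepsilon$, and keep only walls through $\beta$ of diameter above $\varepsilon R$. Let $\nu_R$ be $n_\beta R^2/t$ times the law of the colours, combined with $\mu$ on the bound states with $|s|\le1/2$. Its total mass is bounded. With $X(u)=\delta\zeta(ut)/R$, the expression under the limit in Eq.\ (\ref{key}) is $\int X(u)X(u')^*d\nu_R$. Moreover
\begin{equation}
X(u)=\hat\gamma\big(s(ut)/t\big)+O(1/R).\label{follow}
\end{equation}

As the electron moves, apply the lattice translation and rotation that bring the current bond back to $\beta$. This \emph{recentred flow} preserves $\nu_R$. Indeed, $\mu$ is conserved, the diameter of the wall is unchanged, and these symmetries act simply transitively on oriented bonds.

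\emph{Independence of the scales.} Let $f$ be a bounded function of finitely many colours. Let $F$ be a bounded, uniformly continuous, rotation-invariant function of $\hat\gamma$. Take $\rho\ll\rho'\ll R$. Reveal the colours outside $D_{\rho'}$, and follow each wall inward from $\partial D_{\rho'}$ until it reaches $D_\rho$ or leaves $D_{\rho'}$.

By (F1), exactly two strands reach $D_\rho$, except on a set of relative measure $O((\rho/\rho')^c)$. The revealed sites then bound a region of the kind described in (F3). The unrevealed part of the wall has $O(\rho'^2)$ arcs, so the revealed data determine $\hat\gamma$ up to $o(1)$ as $R\to\infty$. Conditionally on these data and on the interface crossing $\beta$, the mean of $f$ is close to $E_\infty f$ by (F3). We send $R$, $\rho'$ and $\rho$ to infinity in that order, and find that
\begin{equation}
\text{the weighted average of $fF$ tends to}\quad E_\infty f\int_{{\rm diam}>\varepsilon}F\,d\Pi.\label{indep}
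\end{equation}

In particular, $\nu_R$ converges on local observables to a positive multiple of $Q$. The flow over a fixed time maps local observables to local observables, so it preserves $Q$. Put $V_T=[s(T)-s(0)]/T$. Birkhoff's theorem shows that $V_T$ has the same limit $V$ as $T\to+\infty$ and as $T\to-\infty$, almost everywhere. By Eq.\ (\ref{flux}), $\int V\,dQ=\int\dot s\,dQ=\Phi$.

\emph{Persistence of the velocity.} We next show that, for $u,\eta>0$,
\begin{equation}
\lim_{T\to\infty}\limsup_{R\to\infty}\nu_R\big(|V_{ut}-V_T|>\eta\big)=0.\label{lln}
\end{equation}
Divide $[0,ut]$ into $k$ windows of length $h=ut/k$. Let $G$ be the event that every stretch of $6h+2$ arcs of the wall has diameter below $\varepsilon R/10$. It is invariant under the flow. By the convergence of $\Pi_R$, we can fix $k$ so that $\limsup_R\nu_R(G^c)$ is as small as we wish.

Let $E$ be the event that both of the following hold:
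\begin{itemize}
\item the $6h+1$ arcs on each side of $\beta$ lie in $D_{\varepsilon R/10}$;
\item one of $V_h$ and $V_{-h}$ differs from $V_T$ by more than $\eta/2k$.
\end{itemize}
For large $R$ it depends only on the initial state and the colours in $D_{\varepsilon R/4}$. By the ergodic theorem, $Q(E)\to0$ as $R\to\infty$ and then $T\to\infty$. Apply Eq.\ (\ref{contig}) at radius $\varepsilon R/2$ and integrate over the initial state. This gives $\nu_R(E)\le C_\varepsilon[\delta+C_\delta Q(E)]$ for every small $\delta$, so $\nu_R(E)\to0$ in the same limit.

By invariance, the recentred orbit avoids $E$ at all the times $0,h,\dots,(k-1)h$, outside a set of measure $k\nu_R(E)$. On $G$, the mean velocities of two consecutive windows then differ by at most $\eta/k$, since both are close to $V_T$ evaluated at their common endpoint. The first of them is within $\eta/2k$ of the initial $V_T$. All are therefore within $\eta$ of it, which proves Eq.\ (\ref{lln}).

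\emph{The limit.} By Eqs.\ (\ref{follow}) and (\ref{lln}) and the equicontinuity of $\hat\gamma$, we may replace $X(u)$ by $\hat\gamma(uV_T)$, with an error that vanishes in measure. For fixed $T$ the variable $V_T$ is local. Equation (\ref{indep}) then shows that $V_T$ and $\hat\gamma$ converge jointly to the product of their laws under $Q$ and $\Pi$. Now let $T\to\infty$.

Finally, $|s(ut)|\le6ut+1/2$. Equation (\ref{tail}), with both radii equal to $(ut)^{4/7}$, therefore gives $|X(u)|$ an exponential tail under $\nu_R$, uniformly in $R$. The second moments converge, and Eq.\ (\ref{key}) follows.

\end{document}
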